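\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A matching-free proof of Seymour's\\ Second Neighborhood Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Seymour's Second Neighborhood Conjecture from first principles, using neither matchings nor linear algebra.
We insert a real parameter into the main inequality of Bourneuf, Charbit, Coulomb and Thomass\'e.
The inequality then follows by an induction whose step consists of differentiating a quadratic polynomial and applying submodularity.
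The reduction from vertices to sets, due to Seacrest and OpenAI, is included with a short proof.
\end{abstract}

\section{Introduction}

Let $v$ be a vertex of an oriented graph\footnote{All directed graphs here are finite and have no loops or parallel arcs. Such a graph is oriented if it has no directed cycle of length two, and is a tournament if moreover any two vertices are adjacent.} $G$.
Write $N_G^+(v)$ for the set of its out-neighbors, and $N_G^{++}(v)$ for the set of vertices whose directed distance from $v$ equals two.
According to Seymour's Second Neighborhood Conjecture (SNC), one can always choose $v$ so that $|N_G^{++}(v)|\geq|N_G^+(v)|$.

The problem appeared in print in a paper of Dean and Latka~\cite{DL95}, and for thirty years only partial results were known.
For tournaments there are proofs by Fisher~\cite{F96} and by Havet and Thomass\'e~\cite{HT00}.
Other settled cases included tournaments with a matching removed~\cite{FY07} and graphs with a vertex of outdegree at most six~\cite{KL01}.
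For arbitrary oriented graphs, the inequality was obtained up to a factor of about $0.657$ by Chen, Shen and Yuster~\cite{CSY03}, and about $0.715$ by Huang and Peng~\cite{HP24}.

We know of three complete proofs, all from 2026.
The first, by OpenAI~\cite{OAI26}, sharpens a reduction of Seacrest~\cite{S19} from vertices to sets, and then uses K\H{o}nig's theorem and ranks of generic matrices.
The second and simplest, by Bourneuf, Charbit, Coulomb and Thomass\'e~\cite{BCCT26}, quotes this reduction and finishes with an induction based on Hall's theorem.
The third, by Chang, Feng and Zhao~\cite{CFZ26}, establishes a stronger conjecture of Lim~\cite{L20} by means of the theorems of Hall and Rado and a trace form on block matrices.

This paper keeps the framework of~\cite{BCCT26} and gives a simpler proof of its main inequality.
We also shorten the proof of the reduction, so that no outside result is needed.

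\paragraph{Proof overview.}
Fix an oriented graph $G$ on a set $V$ of $n$ vertices.
For $X\subseteq V$, let $X^+$ consist of $X$ and all out-neighbors in $G$ of vertices of $X$, and put $b(X)=|X^+|-|X|$.
By the reduction, it is enough to find a nonempty proper subset $X$ of $V$ with
\[
    b(X^+)\geq b(X). \tag{$\ast$}
\]

We look for $X$ as in~\cite{BCCT26}.
A directed graph $H$ on $V$ is determined by its closed out-neighborhoods $H_v=\{v\}\cup N_H^+(v)$.
Let $H^+$ be the directed graph whose closed out-neighborhoods are the sets $H_v^+=(H_v)^+$, and write
\[
    |H|=\sum_{v\in V}|H_v|,
    \qquad
    \Phi(H)=\sum_{v\in V}b(H_v).
\]
An \emph{extension} of $G$ is an oriented graph $H\supseteq G$ on $V$.
Its \emph{residual} is the graph $R$ given by
\[
    R_x=\bigcap_{u\in N_G^-[x]}H_u,
\]
where $N_G^-[x]$ consists of $x$ and its in-neighbors in $G$.
Note that $x\in R_x\subseteq H_x$.
One checks that $R^+$ is also an extension.
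So if $H$ minimizes $\Phi$ among extensions, and if $\Phi(R)\leq\Phi(H)$, then $\Phi(R^+)\geq\Phi(R)$, and one of the sets $R_x$ satisfies $(\ast)$.

The difficulty lies in the inequality $\Phi(R)\leq\Phi(H)$.
In~\cite{BCCT26} it is proved by completing $H$ to a tournament one vertex at a time.
At each step, Hall's theorem pairs the sets $H_u$ that grow with distinct sets $R_x$, and two submodularity arguments compare the changes within each pair.
Tournaments are handled by a separate injection.

The new idea is to complete $H$ in an order for which no pairing is needed.
We offer a reward $t$ for each arc, by setting
\[
    b_t(X)=|X^+|-t|X|,
    \qquad
    \Phi_t(H)=\sum_{v\in V}b_t(H_v)=|H^+|-t|H|.
\]
Starting at $t=1$, we raise $t$, and pass to a larger extension as soon as this can be done without increasing $\Phi_t$.
Meanwhile we watch the quantity
\[
    D_H(t)=t\,\Phi_t(H)-\Phi_t(R)+m(t-1)^2,
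    \qquad\text{where } m=\binom{n+1}{2}.
\]
Its derivative shows that it does not increase while $t$ rises, and submodularity shows that it does not increase when $H$ grows.
Once $H$ is a tournament, it equals the number of non-adjacent pairs in $R^+$.
Hence its initial value $D_H(1)=\Phi(H)-\Phi(R)$ is nonnegative.

Besides the framework, we take from~\cite{BCCT26} the notion of saturation, the induction towards tournaments, and the one submodularity argument that remains.
Choosing a set with the least growth ratio is familiar from Petridis's proof of Pl\"unnecke's inequality~\cite{P12}, and following the minimizers of a submodular function as a linear term varies is the method of principal partitions (see~\cite{Fu05}).

\section{Proofs}

For an oriented graph $H$ on $V$, let $\overline H$ be obtained from $H$ by joining every two non-adjacent vertices in both directions.
Thus $\overline H_v=V\setminus N_H^-(v)$, where $N_H^-(v)$ is the set of in-neighbors of $v$ in $H$.
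Counting arcs gives
\[
    |H|\leq m
    \qquad\text{and}\qquad
    |\overline H|=2m-|H|.
\]

Given a real number $t$, call an extension $H$ \emph{$t$-saturated} if no extension $K\supseteq H$ has $\Phi_t(K)<\Phi_t(H)$.
Enlarging a single set $H_u$ within $\overline H_u$ yields an extension, so in this case
\begin{equation}\label{eq:sat}
    b_t(Y)\geq b_t(H_u)
    \qquad\text{whenever } H_u\subseteq Y\subseteq\overline H_u.
\end{equation}

\begin{theorem}\label{thm:main}
If $H$ is a $t$-saturated extension of $G$ with residual $R$, then $D_H(t)\geq0$, that is,
\[
    \Phi_t(R)\leq t\,\Phi_t(H)+m(t-1)^2.
\]
\end{theorem}

The case $t=1$ is~\cite[Theorem~1]{BCCT26}.
The proof needs two properties of the residual, the first of which was observed there.

\begin{lemma}\label{lem:residual}
If $H$ is an extension of $G$ with residual $R$, then $R^+$ is an extension of $G$, and $(\overline H)^+=\overline R$.
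\end{lemma}

\begin{proof}
Both $R$ and $G$ lie in the oriented graph $H$, so
\begin{equation}\label{eq:loop}
    R_x\cap N_G^-[x]=\{x\}\qquad\text{for every }x\in V.
\end{equation}
As $x\in R_x$ for every $x$, we have $G\subseteq R^+$.
Suppose that $y\in R_x^+$ and $x\in R_y^+$, and pick $z\in R_x\cap N_G^-[y]$ and $u\in R_y\cap N_G^-[x]$.
The definition of $R$ gives $z\in H_u$ and $u\in H_z$, so $u=z$.
By~\eqref{eq:loop}, this vertex equals both $x$ and $y$.
Hence $R^+$ is oriented.

For the second claim, let $x$ and $z$ be distinct vertices. Then
\[
    x\notin(\overline H_z)^+
    \iff N_G^-[x]\subseteq N_H^-(z)
    \iff z\in R_x
    \iff x\notin\overline R_z,
\]
where the middle step uses that $z\in R_x$ implies $z\notin N_G^-[x]$, by~\eqref{eq:loop}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:residual} we have $|(\overline H)^+|=2m-|R|$, so the derivative of the polynomial $D_H$ is
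\begin{equation}\label{eq:derivative}
    D_H'(\tau)
    =\Phi_\tau(H)-\tau|H|+|R|+2m(\tau-1)
    =\Phi_\tau(H)-\Phi_\tau(\overline H).
\end{equation}
We use downward induction on $|H|$.
If $H$ is a tournament, then $\overline H=H$, so $D_H$ is constant.
Its value $D_H(0)=m-|R^+|$ is nonnegative because $R^+$ is oriented.

Otherwise, choose an extension $K\supsetneq H$ minimizing the ratio
\[
    s=\frac{|K^+|-|H^+|}{|K|-|H|}.
\]
Then $\Phi_s(K)=\Phi_s(H)$, and $H$ is $\tau$-saturated exactly when $\tau\leq s$.
In particular $t\leq s$.
We show that
\[
    D_H(t)\geq D_H(s)\geq D_K(s)\geq0.
\]

For $\tau\leq s$, summing~\eqref{eq:sat} over $u$ with $Y=\overline H_u$ gives $\Phi_\tau(\overline H)\geq\Phi_\tau(H)$.
So the first inequality follows from~\eqref{eq:derivative}.

The second inequality says that $\Phi_s(R)\leq\Phi_s(Q)$, where $Q$ is the residual of $K$.
The function $b_s$ is submodular, because $(X\cup Y)^+=X^+\cup Y^+$ and $(X\cap Y)^+\subseteq X^+\cap Y^+$.
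As $K_u\subseteq\overline H_u$, it follows from~\eqref{eq:sat} that every $X\subseteq K_u$ satisfies
\[
    b_s(X\cap H_u)\leq b_s(X)+b_s(H_u)-b_s(X\cup H_u)\leq b_s(X).
\]
Now $Q_x\subseteq K_u$ for all $u\in N_G^-[x]$, and intersecting $Q_x$ with the corresponding sets $H_u$ one after another leaves $R_x$.
Thus $b_s(R_x)\leq b_s(Q_x)$, and we sum over $x$.

Finally, $K$ is $s$-saturated, since $H$ is and $\Phi_s(K)=\Phi_s(H)$.
The third inequality therefore holds by induction.
\end{proof}

Taking $t=1$ yields the statement about sets obtained in~\cite{BCCT26}.

\begin{corollary}\label{cor:set}
If $G$ has at least two vertices, then some nonempty set $X\subseteq V$ satisfies $X^+\neq V$ and $b(X^+)\geq b(X)$.
\end{corollary}

\begin{proof}
If a vertex $v$ has no in-neighbor, take $X=V\setminus\{v\}$.
Otherwise, let $R$ be the residual of an extension $H$ with $\Phi(H)$ minimum.
Since $H$ is $1$-saturated and $R^+$ is an extension, we have $\Phi(R)\leq\Phi(H)\leq\Phi(R^+)$.
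Hence $b(R_v)\leq b(R_v^+)$ for some $v$.
The set $X=R_v$ contains $v$, and $X^+$ misses the in-neighbors of $v$ because $R^+$ is an extension.
\end{proof}

It remains to pass from sets to vertices.
The arc deletion below is that of~\cite[Lemma~4]{S19} and~\cite[Lemma~2.2]{OAI26}.
We shorten the count by comparing balls of radius two in place of second neighborhoods.

\begin{corollary}[SNC]\label{cor:snc}
In every nonempty oriented graph $G$, some vertex $v$ satisfies $|N_G^{++}(v)|\geq|N_G^+(v)|$.
\end{corollary}

\begin{proof}
Let $G$ be a counterexample none of whose proper subgraphs is a counterexample.
It has at least two vertices, so we may take $X$ as in Corollary~\ref{cor:set}.
The set $Y=X^+\setminus X$ is nonempty, as otherwise $X$ would induce a smaller counterexample.
For $T\subseteq Y$, put
\[
    f(T)=|X\cup T^+|-2|T|.
\]
Since $X\cup Y^+=(X^+)^+$, we have $f(Y)-f(\emptyset)=b(X^+)-b(X)\geq0$.
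So $f$ attains its minimum at some $T\neq Y$.

Delete from $G$ all arcs from $X$ to $Y\setminus T$.
The resulting graph $G'$ is a proper subgraph, so it has a vertex $v$ with $|N_{G'}^{++}(v)|\geq|N_{G'}^+(v)|$.
Let $d=|N_G^+(v)|$, and let $A\subseteq Y\setminus T$ be the set of out-neighbors that $v$ has lost.
Let $B$ and $B'\subseteq B$ be the sets of vertices at directed distance at most two from $v$ in $G$ and in $G'$.
Then
\[
    |B|<2d+1
    \qquad\text{and}\qquad
    |B'|\geq2(d-|A|)+1,
\]
so $|B\setminus B'|<2|A|$.
In particular $A\neq\emptyset$, and hence $v\in X$.
Every arc of $G'$ from $X$ to $V\setminus X$ ends in $T$, so $B'\subseteq X\cup T^+$.
As $A^+\subseteq B$, we get
\[
    f(T\cup A)-f(T)=|A^+\setminus(X\cup T^+)|-2|A|\leq|B\setminus B'|-2|A|<0,
\]
contrary to the choice of $T$.
\end{proof}

\paragraph{AI statement.}
The new argument and the text of this paper were produced by Claude (Anthropic), building on the work credited above.

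\end{document}
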